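\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Rotor-routing and harmonic conjugates on ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Once a basepoint is chosen, rotor-routing makes the spanning trees of a ribbon
graph $G$ into a torsor for the sandpile group $\Pic^0(G)$. Chan, Church, and
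Grochow proved that all basepoints give the same torsor precisely when $G$ is
planar. We give a short proof of their theorem. A quantity conserved by each
rotor-routing step shows that the basepoint is irrelevant exactly when the map
sending a vertex to its divisor class has a harmonic conjugate on the faces.
Two inner products then show that such a conjugate can exist only on the
sphere.
\end{abstract}

\section{Introduction}

A connected graph $G$ has as many spanning trees as its sandpile group
$\Pic^0(G)$ has elements. In general no tree stands out to play the part of the
identity, but one can hope to make sense of the \emph{difference} of two trees
as an element of the group. Holroyd, Levine, M\'esz\'aros, Peres, Propp, and
Wilson \cite{rotor} achieved this by means of rotor-routing. Their free and
transitive action of $\Pic^0(G)$ on the spanning trees requires two choices: a
cyclic order of the edges at each vertex, which makes $G$ a \emph{ribbon
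graph}, and a basepoint vertex. Ellenberg \cite{MO} asked whether the second
choice matters.

Both answers already occur for two vertices $x,y$ joined by three edges, where
a spanning tree is a single edge. With basepoint $y$, the class of $x-y$ moves
a tree one step forward in the cyclic order at $x$. With basepoint $x$, it
moves the tree one step backward in the cyclic order at $y$. The two actions
agree if the cyclic orders are opposite, as they are in a drawing on the
sphere. They disagree if the orders are equal, which gives a drawing on the
torus. Chan, Church, and Grochow showed that this example is typical.

\begin{theorem}[{\cite[Theorem 2]{CCG}}]
\label{theorem:main}
For a connected loopless ribbon graph $G$, the rotor-routing actions of
$\Pic^0(G)$ on spanning trees coincide for all basepoints if and only if the
ribbon graph $G$ is planar.
\end{theorem}

The original proof studies the periodic orbits of rotor-routing. It shows that
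basepoint-independence and planarity are each equivalent to the possibility of
reversing every cycle of rotors. T\'othm\'er\'esz \cite{Tlinear} simplified the
first of these equivalences by introducing linear equivalence of chip-and-rotor
configurations. She later gave a new proof of the whole theorem
\cite[\S4]{Ttours}, whose main ideas she describes as very similar to the
original ones. It combines that linear equivalence with the BEST bijection, a
theorem lifting all the actions to one action on Eulerian tours, and a
criterion for certain divisors to be principal.

The proof given here needs no unicycles, reversibility, or Eulerian tours, and
it makes no case analysis of how cycles lie on a surface. Its only input about
rotor-routing is the theorem of \cite{rotor} that defines the action. It has
three steps.

First, we assign to each position of each rotor a \emph{weight}, which is a
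divisor class, so that the class of the chip plus the total weight of the
rotors never changes. The difference of two trees is then the difference of
their weights. It follows that the basepoint is irrelevant exactly when the two
directions of every edge can be given equal weights
(Proposition~\ref{prop:symmetric}).

Second, a change of variables turns such weights into a function on the faces
whose increment \emph{across} each edge equals the increment of the vertex
class \emph{along} it (Lemma~\ref{lemma:faces}). These are discrete
Cauchy--Riemann equations, so we call the function a \emph{harmonic conjugate}.

Third, a harmonic conjugate exists exactly when $G$ is planar
(Proposition~\ref{prop:planar}). Instead of searching a nonplanar graph for an
offending cycle, we orient $G$ acyclically. The directed cycles of the dual
graph then generate all of its cycles, and a harmonic conjugate forces each
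directed one to be a cut of $G$. Euler's formula does the rest.

Several ingredients have antecedents. Real-valued rotor weights that compensate
for the motion of the chip were used by Holroyd and Propp \cite{HP}. Our first
step is a version in coordinates of
\cite[Proposition 3.16 and Theorem 3.17]{Tlinear}. For plane graphs, the
harmonic conjugate expresses the isomorphism between the sandpile groups of
dual graphs \cite{BHN,CR}. Up to sign, our change of variables is the
vertex--edge--face relation in the group of Cavenagh and Wanless \cite{CW},
which K\'alm\'an, Lee, and T\'othm\'er\'esz \cite{KLT} used to define the
planar action without a basepoint. Finally, Lemma~\ref{lemma:zeroone} is the
acyclic case of a known fact about cycle--cocycle reversal
\cite{Gioan,Backman}; that fact is the criterion used in \cite{Ttours}, and it
also appears in \cite{BW}. We prove everything we need from these sources. To
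our knowledge, the reduction of Theorem~\ref{theorem:main} to harmonic
conjugates and the argument for Proposition~\ref{prop:planar} are new.

\section{Definitions and notation}

As in \cite{CCG}, graphs are finite, connected, and loopless, and parallel
edges are permitted. Fix a ribbon graph $G$ with vertex set $V$, edge set $E$,
and set of spanning trees $\T$. We assume that $E$ is nonempty, since otherwise
there is nothing to prove. A \emph{dart} is an edge together with a direction.
A dart $e$ has a tail $t(e)$, a head $h(e)$, and a reverse $\ov e$. We write
$e^+$ for the dart with the same tail that follows $e$ in the cyclic order.

\para{Faces}
The ribbon structure embeds $G$ in a closed oriented surface so that the cyclic
orders are counterclockwise and the faces are disks. Let $F$ be the set of
faces. We call $G$ \emph{planar} when this surface is a sphere, or equivalently
when $|V|-|E|+|F|=2$.

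Let $L(e)$ be the face on the left of the dart $e$, and let $R(e)=L(\ov e)$ be
the face on its right. The corner between $e$ and $e^+$ lies in the face
\begin{equation}
\label{eq:corner}
L(e)=R(e^+).
\end{equation}
The darts that have a given face on their left form its closed boundary walk.
They make up a single orbit of the permutation $e\mapsto\ov{e^+}$, which steps
backward along that walk.

\para{Divisor classes}
Let $\Div(G)$ be the free abelian group on $V$. We identify a function
$f\colon V\to\Z$ with the divisor $\sum_v f(v)\,v$. For a dart $e$, put
$\partial e=h(e)-t(e)$. The Laplacian is the endomorphism of $\Div(G)$ given by
\[
\Delta v=-\sum_{t(e)=v}\partial e .
\]
Put $\Pic(G)=\Div(G)/\im\Delta$, and use square brackets for classes in this
group. The \emph{sandpile group} $\Pic^0(G)$ consists of the classes of
divisors whose coefficients sum to zero. For any fixed $r\in V$, it is
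generated by the classes $[v-r]$.

\para{The rotor-routing action}
Fix a basepoint $r$. Each vertex other than $r$ carries a \emph{rotor}, which
is a dart leaving that vertex, and one vertex carries a \emph{chip}. If the
chip is at a vertex with rotor $e$, one \emph{step} replaces this rotor by
$e^+$ and moves the chip from $t(e^+)$ to $h(e^+)$. The process stops when the
chip is at $r$. For $T\in\T$, directing the edges of $T$ toward $r$ gives a set
of darts $T_r$, which we can use as the rotors.

\begin{theorem}[{\cite[\S3; see Lemmas 3.6, 3.17, and 3.19]{rotor}}]
\label{theorem:action}
For each $r\in V$ there is a free and transitive action $(D,T)\mapsto D_r(T)$
of $\Pic^0(G)$ on $\T$ with the following property. For any $T\in\T$ and
$v\in V$, the process that starts with rotors $T_r$ and the chip at $v$ stops
after finitely many steps, and its final rotors are $T'_r$, where
$T'=[v-r]_r(T)$.
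\end{theorem}

These are the actions in Theorem~\ref{theorem:main}. We say that the action is
\emph{basepoint-independent} if $D_r=D_s$ for all $D\in\Pic^0(G)$ and all
$r,s\in V$.

\section{Harmonic conjugates and planarity}
\label{sec:conjugates}

The relations $[\Delta v]=0$ say that $v\mapsto[v]$ is a harmonic function from
$V$ to $\Pic(G)$. In this section, which does not involve rotor-routing, we
determine when this function has a conjugate.

\begin{definition}
A \emph{harmonic conjugate} on $G$ is a function $\phi\colon F\to\Pic(G)$ such
that every dart $e$ satisfies
\begin{equation}
\label{eq:CR}
\phi(R(e))-\phi(L(e))=[\partial e].
\end{equation}
\end{definition}

\para{Gradients}
Choose an injective function $u\colon V\to\Z$. For the rest of this section,
direct each edge toward its endpoint with the larger value of $u$, and so
regard $E$ as a set of darts. Extend $\partial$ linearly to
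$\partial\colon\Z^E\to\Div(G)$, and give $\Z^E$ the standard inner product.

The \emph{gradient} of a function $f$ on $V$ is the vector with entries
$df(e)=f(h(e))-f(t(e))$. Let $B\subseteq\Z^E$ be the group of gradients of
integer-valued functions. It has rank $|V|-1$, since $G$ is connected. By our
choice of directions, every entry of $du\in B$ is positive. The definitions
give $\partial(df)=\Delta f$ and
$\langle z,df\rangle=\sum_v f(v)\,(\partial z)(v)$. Hence
\begin{equation}
\label{eq:B}
\partial B=\im\Delta
\qquad\text{and}\qquad
\ker\partial\perp B .
\end{equation}

\begin{lemma}
\label{lemma:zeroone}
If $c\in\{0,1\}^E$ and $[\partial c]=0$, then $c\in B$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, there is some $b\in B$ with $\partial b=\partial c$, and then
$z=c-b$ is orthogonal to $B$. For each $e\in E$, the integers $z(e)$ and $b(e)$
have sum $0$ or $1$. Therefore $z(e)b(e)\le0$, and the inequality is strict if
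$z(e)<0$. Since $\langle z,b\rangle=0$, no entry of $z$ is negative. Since also
$\langle z,du\rangle=0$ and every entry of $du$ is positive, we get $z=0$.
\end{proof}

\para{Circulations on the dual graph}
The \emph{dual graph} $G^*$ has vertex set $F$ and one arc from $L(e)$ to
$R(e)$ for each $e\in E$. It is connected as an undirected graph, and it may
have loops. Let $Z^*\subseteq\Z^E$ be its group of \emph{circulations}, the
vectors whose inflow equals their outflow at every face. We use three standard
facts, which hold for any connected directed graph.
\begin{enumerate}
\item[(i)] The rank of $Z^*$ is $|E|-|F|+1$.
\item[(ii)] A function $a$ from $E$ to an abelian group has the form
$a(e)=\phi(R(e))-\phi(L(e))$ for some function $\phi$ on $F$ if and only if
$\sum_e c(e)a(e)=0$ for every $c\in Z^*$.
\item[(iii)] Every nonnegative element of $Z^*$ is a sum of elements of
$Z^*\cap\{0,1\}^E$.
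\end{enumerate}
Indeed, the fundamental cycles of a spanning tree of $G^*$ form a basis of
$Z^*$, which gives (i). In (ii), the equations on the arcs of that tree
determine $\phi$ up to a constant, and the equation on any other arc says that
$a$ sums to zero around its fundamental cycle. For (iii), follow arcs with
positive entries until a directed cycle closes up, subtract its indicator
vector, and repeat.

\begin{lemma}
\label{lemma:euler}
We have $B\subseteq Z^*$, with equality if and only if $G$ is planar.
\end{lemma}

\begin{proof}
The net outflow of $df$ at a face is the total change of $f$ along the closed
boundary walk of that face, which is zero. Thus $B\subseteq Z^*$. By (i),
\[
\rank Z^*-\rank B=2-\big(|V|-|E|+|F|\big),
\]
so the ranks agree exactly when $G$ is planar. If they agree, each $c\in Z^*$
is the gradient of a rational-valued function $f$, which we may take to vanish
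at one vertex. Since $df$ is integral and $G$ is connected, $f$ is integral,
and so $c\in B$.
\end{proof}

\begin{proposition}
\label{prop:planar}
A harmonic conjugate on $G$ exists if and only if $G$ is planar.
\end{proposition}

\begin{proof}
Equation \eqref{eq:CR} for $\ov e$ is the negative of the equation for $e$, so
only the darts in $E$ need to be considered. By (ii), a harmonic conjugate
therefore exists if and only if
\begin{equation}
\label{eq:periods}
[\partial c]=0\quad\text{for every }c\in Z^*.
\end{equation}
If $G$ is planar, then $Z^*=B$, and \eqref{eq:periods} follows from
\eqref{eq:B}.

Conversely, assume \eqref{eq:periods}, and let $c\in Z^*$. For a large integer
$N$, the circulation $c+N\,du$ is nonnegative, so by (iii) it is a sum of
elements of $Z^*\cap\{0,1\}^E$. Each summand lies in $B$, by \eqref{eq:periods}
and Lemma~\ref{lemma:zeroone}. Since $du\in B$, we get $c\in B$. Thus $Z^*=B$,
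and $G$ is planar by Lemma~\ref{lemma:euler}.
\end{proof}

\section{Rotor weights and basepoint-independence}
\label{sec:weights}

\para{A conserved quantity}
When a rotor turns from $e$ to $e^+$, the class of the vertex carrying the chip
gains $[\partial e^+]$. We arrange for the rotor to lose the same amount.

\begin{definition}
A \emph{weight} is a function $w$ from the set of all darts to $\Pic(G)$ such
that every dart $e$ satisfies
\begin{equation}
\label{eq:weight}
w(e)-w(e^+)=[\partial e^+].
\end{equation}
It is \emph{symmetric} if $w(e)=w(\ov e)$ for every $e$. For $T\in\T$ and
$r\in V$, we put $w_r(T)=\sum_{e\in T_r}w(e)$.
\end{definition}

Every ribbon graph has a weight. At each vertex $v$, choose the value of $w$ on
one outgoing dart and continue around $v$ using \eqref{eq:weight}. This is
consistent after a full turn, because the right-hand sides add up to
$[-\Delta v]=0$. Note also that if $w$ is a weight, then so is
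$e\mapsto w(e)+g(t(e))$, for any function $g\colon V\to\Pic(G)$.

\begin{lemma}
\label{lemma:conserved}
Let $w$ be a weight. For all $r\in V$, $D\in\Pic^0(G)$, and $T,T'\in\T$,
\[
D_r(T)=T'\quad\iff\quad w_r(T')-w_r(T)=D .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, a step does not change the total weight of the rotors
plus the class of the vertex carrying the chip. So if $T'=[v-r]_r(T)$, then
$w_r(T)+[v]=w_r(T')+[r]$. The classes $D$ such that $w_r(D_r(T))=w_r(T)+D$ for
all $T$ form a subgroup, and we have just seen that it contains the generators
$[v-r]$. This proves the forward implication. For the converse, transitivity
gives a class $D'$ with $D'_r(T)=T'$, and the forward implication shows that
$D'=w_r(T')-w_r(T)=D$.
\end{proof}

\para{Symmetric weights and harmonic conjugates}
The basepoint enters $w_r(T)$ only through the directions of the edges of $T$.
It will therefore drop out if the weight does not see directions. This turns
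out to be the only way in which it can drop out.

\begin{proposition}
\label{prop:symmetric}
The action is basepoint-independent if and only if $G$ has a symmetric weight.
\end{proposition}

\begin{proof}
If $w$ is symmetric, then $w_r(T)$ does not depend on $r$. By
Lemma~\ref{lemma:conserved}, neither does the action.

Conversely, suppose that the action is basepoint-independent, and fix any
weight $w$ and any vertex $q$. Given $T,T'\in\T$, choose $D$ with $D_q(T)=T'$.
Then $D_v(T)=T'$ for every vertex $v$, so Lemma~\ref{lemma:conserved} gives
$w_v(T')-w_v(T)=D=w_q(T')-w_q(T)$. Hence
\[
g(v)=w_v(T)-w_q(T)
\]
does not depend on the tree $T$. Now let $e$ be a dart from $x$ to $y$. Its
edge is not a loop, so it belongs to some spanning tree $T$. The set $T_y$ is
obtained from $T_x$ by replacing $\ov e$ with $e$, and therefore
\[
g(y)-g(x)=w_y(T)-w_x(T)=w(e)-w(\ov e).
\]
This says that the weight $e\mapsto w(e)+g(t(e))$ is symmetric.
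\end{proof}

\begin{lemma}
\label{lemma:faces}
Symmetric weights $w$ correspond bijectively to harmonic conjugates $\phi$
under the substitution
\begin{equation}
\label{eq:substitution}
\phi(L(e))=w(e)+[t(e)].
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a symmetric weight. Using \eqref{eq:weight} and then symmetry, we
find
\[
w(e)+[t(e)]=w(e^+)+[h(e^+)]=w(\ov{e^+})+[t(\ov{e^+})].
\]
The right-hand side of \eqref{eq:substitution} is thus constant on each orbit
of $e\mapsto\ov{e^+}$, so it defines a function $\phi$ on faces. Applying
\eqref{eq:substitution} to $\ov e$ gives $\phi(R(e))=w(e)+[h(e)]$, and
\eqref{eq:CR} follows by subtraction.

Conversely, let $\phi$ be a harmonic conjugate, and define $w$ by
\eqref{eq:substitution}. By \eqref{eq:corner} and \eqref{eq:CR},
\begin{align*}
w(e)-w(e^+)&=\phi(R(e^+))-\phi(L(e^+))=[\partial e^+],\\
w(\ov e)-w(e)&=\phi(R(e))-\phi(L(e))-[\partial e]=0 .
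\end{align*}
So $w$ is a symmetric weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{prop:symmetric}, the action is basepoint-independent if and
only if $G$ has a symmetric weight. By Lemma~\ref{lemma:faces}, this holds if
and only if there is a harmonic conjugate on $G$. By
Proposition~\ref{prop:planar}, there is one if and only if $G$ is planar.
\end{proof}

\end{document}
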